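# Surface code injection with an error rate that falls with the distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We inject any known single-qubit state into the rotated surface code with leading logical error rate $O(p\log^2 d/d^2)$ under circuit-level noise. We use the Li/Lao–Criger circuit on a different product state, at the price of an exponentially small acceptance probability. For a non-stabiliser target, we prove that no product state does better than $\Omega(p/d^2)$. For a single unknown qubit, we prove that no circuit of two-qubit gates beats the average leading CNOT error of the best known schedule.

## 1 Introduction

Magic states supply the non-Clifford operations of a surface code computer [1], and injection is the step that first encodes them. The schemes of Li [2] and of Lao and Criger [3] prepare a product state, measure the checks twice and post-select. Wan, Zhong and Zapirain [4] optimised the gate schedule and obtained, for the $|Y\rangle$ state,

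$$p_L=\tfrac{3}{15}p_2+p_I+\tfrac23p_1 ,$$

which is $28p/15$ when all error rates equal $p$. Hook injection does better on equatorial states [5], and native two-qubit rotations reach $p/15$ [6, 7]. None of these coefficients depends on the distance $d$. Gavriel et al. [8] rotated every data qubit, found about $0.39p$ in small post-selected simulations, and left larger distances open.

The aim of this manuscript is to find how small the error of such a scheme can be. We show three things.

1. With the circuit and noise model of [4], every known state can be injected with leading error $O(p\log^2d/d^2)$. With a third round and a suitable $d$, the total error is $O(p^2\log^2(1/p))$ (Theorem 1).
2. For every non-stabiliser target, this leading error is optimal over all product states, up to the factor $\log^2 d$ (Theorem 2).
3. For a single unknown qubit, the state-averaged CNOT error of [4] is optimal over all circuits (Theorem 3). The evidence in [4] was a partial search over schedules.

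Our construction builds on two known ideas. Rotating a chain of qubits and post-selecting gives a small-angle state of very low infidelity [9, 6]. Small angles can then be added: He and Xue [10] use several logical chains of one patch, and McArdle, Dalzell and Brandão [11] use a tree of fusions between logical states. A patch holds at most $d$ disjoint full-length chains, and at a fixed angle this gives no decay with $d$ (section 4.2). We fit about $d^2/\log d$ chains of length about $\log d$ into one patch, in analogy with the tribes function [12].

To our knowledge, this is the first scheme on one patch, with a fixed number of rounds, whose error coefficient tends to zero for every state. It is not a practical proposal. Our constants are large and the acceptance probability is $2^{-\Theta(d^2)}$. Distillation [1], cultivation [13] and fusion [11], which use further logical operations, have a far lower expected cost.

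## 2 Surface code notation in brief

Let $d$ be odd. Data qubit $(i,j)$ sits in row $i$ and column $j$, with $1\le i,j\le d$. Plaquette $(i,j)$ consists of the qubits in rows $i,i+1$ and columns $j,j+1$. It is

- a $Z$-check if $i+j$ is odd, $1\le i\le d-1$ and $0\le j\le d$;
- an $X$-check if $i+j$ is even, $0\le i\le d$ and $1\le j\le d-1$.

The logical $\bar Z$ acts on the top row. We write $\partial E$ for the syndrome of a Pauli operator $E$, $\Pi_\sigma$ for the projector onto syndrome $\sigma$, and $X_S$ for the product of $X$ over a set $S$.

We regard each qubit as an edge joining its two $Z$-checks. A qubit in row $1$ or row $d$ has only one $Z$-check, and we join it to an extra vertex, *top* or *bottom*. A *crossing* is a simple path from top to bottom. We use the following elementary facts.

- If $\ell$ is a crossing, then $X_\ell$ represents $\bar X$.
- The support of every bit string occurring in $|\bar1\rangle$ contains a crossing.
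- Consecutive qubits of a crossing differ by at most one in each coordinate.
- Nearest-neighbour qubits share a vertex. Hence any nearest-neighbour chain from row $1$ to row $d$ contains a crossing.

## 3 Product-state injection schemes

### 3.1 The protocol

1. Prepare the data qubits in a product state $|\Psi\rangle=\bigotimes_q|\psi_q\rangle$. A qubit that is not in a Pauli eigenstate is called a *seed*.
2. Run $r$ rounds of syndrome extraction. Each check has one ancilla, with one CNOT to each qubit of its plaquette. Any gate order that measures the checks correctly is allowed.
3. Accept if all rounds return the same syndrome, and this syndrome is $\partial G$ for a Pauli operator $G$ that stabilises $|\Psi\rangle$. Put $G$ in the Pauli frame.

The schemes of [3, 4] have one seed and $r=2$. For them, step 3 asks that the deterministic outcomes be $+1$ and that the two rounds agree.

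The logical error rate $p_L$ is the infidelity of the accepted state after a noiseless round of minimum-weight correction. That last round is not post-selected.

### 3.2 Noise and influence

We use the noise model of [2–4]. The following faults occur independently:

- after a CNOT, each of the 15 non-identity Paulis, with probability $p_2/15$;
- after a single-qubit gate, each of $X,Y,Z$, with probability $p_1/3$;
- initialisation in the orthogonal state, with probability $p_I$;
- a flipped readout, with probability $p_M$.

Let $p$ be the largest of the four rates. On a pure qubit, the initialisation fault gives the same density matrix as $X$, $Y$ and $Z$ with probability $p_I/2$ each. We may therefore treat all faults as Paulis acting after the state preparation.

Since $G$ commutes with these faults up to sign, every accepted record gives the same output once the frame is removed. It suffices to analyse the record in which all outcomes are $+1$.

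Suppose $\Pi_0|\Psi\rangle\propto|\bar\psi\rangle$. Let $|\Psi^{(q)}\rangle$ be $|\Psi\rangle$ with $|\psi_q\rangle$ replaced by an orthogonal state of the same norm. The *influence* of qubit $q$ is

$$s_q=\frac{|\langle\bar\psi^\perp|\Pi_0|\Psi^{(q)}\rangle|}{\|\Pi_0\Psi\|}. \tag{1}$$

It is the factor by which a small displacement of $\psi_q$ on the Bloch sphere is passed on to $\psi$. Initialisation faults on the data contribute $p_I\sum_q s_q^2$ to $p_L$ at leading order. A lone injected qubit has $s_q=1$. We will instead use many seeds, each of small influence.

## 4 The comb injection

### 4.1 Initialisation

Let $d\ge61$ and set

$$w=\lceil2\log_2d\rceil,\qquad L=\Big\lfloor\frac d{2w}\Big\rfloor-1,\qquad m=\frac{L(d-4w+1)}2 .$$

Then $4\le m\le2^w$ and $m=\Theta(d^2/\log d)$.

For $1\le a\le2L+1$, *stripe* $a$ consists of rows $(a-1)w+1,\dots,aw$. We prepare two interlocking combs in $|+\rangle$.

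- The top comb has a spine in columns $1,\dots,w$ and rows $1,\dots,d-w$. It has a finger in columns $1,\dots,d-2w$ of each stripe $a\equiv1\pmod4$.
- The bottom comb has a spine in columns $d-w+1,\dots,d$ and rows $w+1,\dots,d$. It has a finger in columns $2w+1,\dots,d$ of each stripe $a\equiv3\pmod4$.

In each even stripe, each odd column $j$ with $2w<j\le d-2w$ is a *bridge* of $w$ qubits. There are $m$ bridges, and each joins the two combs. Bridge qubits start in $|0\rangle+z|1\rangle$, with $z$ chosen below. All other qubits start in $|0\rangle$.

```
+ + + + + + + + + 0 0 0 0
+ + + + + + + + + 0 0 0 0
+ + 0 0 z 0 z 0 z 0 0 + +
+ + 0 0 z 0 z 0 z 0 0 + +
+ + 0 0 + + + + + + + + +
+ + 0 0 + + + + + + + + +
+ + 0 0 z 0 z 0 z 0 0 + +
+ + 0 0 z 0 z 0 z 0 0 + +
+ + + + + + + + + 0 0 + +
+ + + + + + + + + 0 0 + +
+ + 0 0 0 0 0 0 0 0 0 + +
0 0 0 0 0 0 0 0 0 0 0 + +
0 0 0 0 0 0 0 0 0 0 0 + +
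```
*Figure 1: The pattern, drawn for legibility with $d=13$ and $w=2$. There are six bridges.*

The pattern has the following property:

$$\text{every crossing has at least } w \text{ qubits outside the combs.} \tag{2}$$

To see this, consider the $\ell_\infty$ distance from the union of the top comb and a fictitious row $0$. It is at most $1$ on row $1$, at least $w$ on row $d$, and at least $w+1$ on the bottom comb. Along a crossing it changes by at most one per step, so it takes each of the values $1,\dots,w$. Qubits with these values lie in neither comb.

We now choose $z$. A quarter turn of the lattice, with a Hadamard on every qubit, preserves the code, the allowed circuits and the noise. It also exchanges $\bar X$ and $\bar Z$. We may thus assume that the target $\psi$ has $|\langle X\rangle|\le1/\sqrt2$. Write

$$|\psi\rangle\propto e^{\alpha X}|0\rangle\propto e^{\alpha}|+\rangle+e^{-\alpha}|-\rangle,\qquad |\mathrm{Im}\,\alpha|\le\pi/2 .$$

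Since $\langle X\rangle=\tanh(2\,\mathrm{Re}\,\alpha)$, we have $|\alpha|<1.7$. Take any $z$ with

$$z^w=t:=\tanh(\alpha/m).$$

Then $|t|\le\tan(1.7/m)\le2/m$, and $|z|\le1$.

### 4.2 The fault-free logical state

Let $|\Omega\rangle$ be the normalised pattern with $z=0$. We leave $|\Psi\rangle$ unnormalised:

$$|\Psi\rangle=\prod_bW_b\,|\Omega\rangle,\qquad W_b=\prod_{q\in b}(1+zX_q)=\sum_{S\subseteq b}z^{|S|}X_S ,$$

where $b$ runs over the bridges.

The state $|\Omega\rangle$ is a uniform superposition of the bit strings supported on the combs. By (2), $\Pi_0|\Omega\rangle=\kappa|\bar0\rangle$ with $\kappa>0$. The syndrome of a stabiliser state is uniformly distributed on its support, so

$$\|\Pi_\sigma P\,\Omega\|\le\kappa\quad\text{for every syndrome }\sigma\text{ and every Pauli }P. \tag{3}$$

Two consecutive qubits of a bridge lie in a common $Z$-check, whose other two qubits start in $|0\rangle$. Call these the *inner checks* of the bridge. Once their values are fixed, only two terms of $W_b$ survive, and their sets $S$ are complementary.

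Under $\Pi_0$, the surviving terms are $1+tX_b$. The bridge extends through the combs to a crossing $\ell$, and $X_b|\Omega\rangle=X_\ell|\Omega\rangle$. Each bridge therefore acts as $1+t\bar X$, which is proportional to $e^{\alpha\bar X/m}$. Hence

$$\Pi_0|\Psi\rangle=\kappa(1+t\bar X)^m|\bar0\rangle\propto|\bar\psi\rangle,\qquad \|\Pi_0\Psi\|\ge\kappa(1-2/m)^m\ge\kappa/16 . \tag{4}$$

The fault-free injection is exact.

For a general syndrome, the two surviving terms have total modulus $|z|^k+|z|^{w-k}\le1+|t|$, for some $k$. With (3), this gives

$$\|\Pi_\sigma\Psi\|\le(1+|t|)^m\kappa\le e^2\kappa\quad\text{for every }\sigma. \tag{5}$$

The reason for the layout can be seen in closed form. If the bridge qubits have separate parameters $z_q$, then $\alpha=\sum_b\operatorname{artanh}\prod_{q\in b}z_q$. Differentiating gives the influence of a seed,

$$s_q=\sqrt{1-\langle X\rangle^2}\;\frac{|z|+|z|^{-1}}2\;\big|\sinh(2\alpha/m)\big| .$$

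For a fixed $\alpha\neq0$, the sum of $s_q^2$ over the $mw$ seeds is of order $w/m$. Full-length chains have $w=d\ge m$, whereas the combs give $w/m=O(\log^2d/d^2)$.

### 4.3 What an initialisation error can do

We need a bound for errors anywhere on the patch, including errors on several qubits.

> **Lemma 1.** If $E$ is a Pauli operator of weight $u$, then $|\langle\bar\psi^\perp|\Pi_0E|\Psi\rangle|\le30\,\kappa\,8^u/m$.

*Proof.* For $u\ge w$ this follows from (5) and $m\le2^w$. Assume $u<w$.

Call a bridge *dirty* if $E$ acts on a qubit of one of its inner checks, or on the continuation of its column through the two adjacent fingers. Otherwise call it *clean*. One qubit makes at most two bridges dirty, so there are $m'\le2u$ dirty bridges.

Let $b$ be clean. Its inner checks commute with $E$, so $W_b$ again reduces to $1+tX_b$. Since $u<w$, each finger has a row untouched by $E$, and each spine has such a column. From each end of $b$, follow its column to the untouched row of the adjacent finger. Then follow that row to the untouched column of the spine, and that column to the boundary.

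The resulting chain contains a crossing $\ell$. It avoids $E$, and by (2) it contains all of $b$. So $b$ still acts as $1+t\bar X$, and

$$\Pi_0E|\Psi\rangle=(1+t\bar X)^{m-m'}\;\Pi_0E\prod_{b\text{ dirty}}W_b|\Omega\rangle .$$

In the product over dirty bridges, at most $2^{m'}\le4^u$ terms $z^{|S|}X_S$ survive the projection. Each vector $\Pi_0EX_S|\Omega\rangle$ has norm at most $\kappa$ by (3). By (2), it has a $|\bar1\rangle$ component only if $|S|\ge w-u$. Moreover,

$$|z|^{w-u}\le(2/m)^{1-u/w}\le2^{u+1}/m .$$

It follows that

$$\Pi_0E|\Psi\rangle=\kappa(1+t\bar X)^{m-m'}\big(a_0|\bar0\rangle+a_1|\bar1\rangle\big),\qquad |a_0|\le4^u,\quad|a_1|\le\frac{4^u2^{u+1}}m .$$

By telescoping, $(1+t\bar X)^{m-m'}$ is within $e^2m'|t|\le4ue^2/m$ of $(1+t\bar X)^m$ in operator norm. The latter maps $|\bar0\rangle$ to a multiple of $|\bar\psi\rangle$. Using $4u\le 2^{u+1}$, the component along $|\bar\psi^\perp\rangle$ is at most

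$$e^2\kappa\,4^u\,\frac{4u+2^{u+1}}m\le\frac{4e^2\kappa\,8^u}m\le\frac{30\,\kappa\,8^u}m.\qquad\square$$

## 5 Circuit-level noise

> **Theorem 1.** There are absolute constants $C,c_0>0$ with the following property. For every target state, every odd $d\ge61$, every allowed gate order, $r\in\{2,3\}$ and $p\le c_0/d^2$, the comb injection has
> $$p_L\le C\Big(\frac{\log^2d}{d^2}\,p+d^2p^r\Big).$$

The bound includes all orders in $p$. For $r=2$ the circuit is that of [4], and the coefficient of $p$ falls from $28/15$ to $O(\log^2d/d^2)$. For $r=3$, the largest permitted $d$ gives $p_L=O(p^2\log^2(1/p))$.

We prove the theorem by reducing circuit faults to Lemma 1 and then summing over fault configurations.

### 5.1 From faults to initialisation errors

Assign each fault a round and a plaquette. A fault on an ancilla or a CNOT belongs to that ancilla's plaquette. A data preparation fault belongs to round $1$ and to any plaquette containing its qubit.

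Push each fault back to the start of its round. An $X$ component can spread only from an $X$-ancilla to its data qubits, and from data qubits to $Z$-ancillas. The same holds with $X$ and $Z$ exchanged. A Pauli on a fresh ancilla at most flips its outcome. Each fault thus becomes a data Pauli inside its plaquette, together with outcome flips, in the same round, on checks that overlap that plaquette.

For a configuration of faults, let $E_\tau$ be the total data Pauli of round $\tau$, and let $\mu_\tau$ be its vector of outcome flips. Up to a phase, the all-$+1$ record leaves the state

$$\Pi_{\mu_r}E_r\cdots\Pi_{\mu_1}E_1|\Psi\rangle .$$

This state vanishes unless

$$\sigma:=\mu_\tau+\partial(E_1\cdots E_\tau)\quad\text{is independent of }\tau. \tag{6}$$

When (6) holds, the state is $E_r\cdots E_1\Pi_\sigma|\Psi\rangle$. By (5), its norm is at most $e^2\kappa$, whatever the faults are.

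Call two faults *adjacent* if some check overlaps both of their plaquettes, regardless of their rounds. Call the connected components *clusters*. Different clusters affect disjoint sets of checks, so (6) holds for each cluster separately.

A configuration is *sparse* if every cluster has fewer than $r$ faults. Each cluster then misses some round $\tau$, in which it flips no outcome. By (6), its contribution to $\sigma$ is the syndrome of its own data Paulis from the rounds before $\tau$.

Let $E$ be the product of these earlier Paulis over all clusters, and let $E'$ be the product of the remaining ones. Then $\sigma=\partial E$. Up to a phase, a sparse configuration of $k$ faults leaves either zero or

$$E'\,\Pi_0E|\Psi\rangle,\qquad\text{with }E,E'\text{ of weight at most }4k. \tag{7}$$

### 5.2 Summing the faults

Define the *damage* of a configuration as its unnormalised weight on $|\bar\psi^\perp\rangle$ after the final correction. Every configuration has damage at most $e^4\kappa^2$, and the empty one has none.

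A sparse configuration of $k$ faults has damage at most $(30\kappa\,8^{4k}/m)^2$. If $4k<d/2$, the decoder removes $E'$ in (7), and Lemma 1 gives the bound. Otherwise $8^{4k}\ge m$, and the general bound suffices.

There are $N=O(d^2)$ possible faults, each adjacent to $O(1)$ others. A given configuration of $k$ faults is at most $(2p)^k$ times as likely as the empty one. A configuration that is not sparse contains a connected set of $r$ faults, and there are $O(N)$ such sets.

We bound the acceptance probability below by its fault-free part, using (4). This gives

$$p_L\le16^2\left[\frac{900}{m^2}\sum_{k\ge1}\frac{(2\cdot8^8\,pN)^k}{k!}+e^4\,O(N)\,(2p)^r(1+2p)^N\right].$$

Choose $c_0$ so that $2\cdot8^8\,pN\le1$. The first term is then $O(pN/m^2)=O(p\log^2d/d^2)$, and the second is $O(d^2p^r)$. This proves Theorem 1. $\square$

### 5.3 The acceptance probability

We have $\kappa^2\ge2^{-d^2}$ and $\|\Psi\|^2\le2^{d^2}$. By (4), the fault-free acceptance probability is at least $2^{-2d^2-8}$.

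It is also at most the probability that all inner checks pass, which is

$$\left[\frac{1+|t|^2}{(1+|z|^2)^w}\right]^m .$$

For a fixed non-stabiliser target, $|z|\to1/2$ as $d\to\infty$. The fault-free acceptance probability is therefore $2^{-\Theta(d^2)}$.

## 6 A limit for every product state

Could another pattern decay faster, or remove the first order altogether? We show that it cannot, apart from the logarithms. Define

$$\Delta=\min_{P\in\{X,Y,Z\}}\sqrt{1-\langle\psi|P|\psi\rangle^2},$$

which vanishes only on the six stabiliser states.

> **Lemma 2.** If $|\Psi\rangle$ is a product state and $0\ne\Pi_0|\Psi\rangle\propto|\bar\psi\rangle$, then $\displaystyle\sum_{q\text{ seed}}s_q\ge\Delta/\sqrt6$.

Sections 6.1–6.3 give the proof.

### 6.1 Majorana modes

We use the representation of Bravyi, Englbrecht, König and Peard [14]. Each qubit is a fixed-parity subspace of four Majorana modes. For a given mode $a$, the three operators $ic_ac_b$ act as the three Paulis, up to sign.

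Four of the $4d^2$ modes sit unpaired at the corners of the patch. The others are paired into *links*. Let $\Lambda$ project onto $ic_ac_b=+1$ for every link $(a,b)$.

Lemma 3 of [14] states that a qubit stored in the corner modes, tensored with the link state and projected onto all the qubit subspaces, becomes the corresponding surface code state. We use its adjoint. For any state $|\chi\rangle$ of the data qubits, $\Lambda|\chi\rangle$ is the link state with the logical content of $\Pi_0|\chi\rangle$ stored in the corners, up to a fixed non-zero factor.

We first record some facts about four modes. Write $c(x)=\sum_ax_ac_a$, so that $\{c(x),c(y)\}=2\,x\cdot y$, with no complex conjugation. For a normalised qubit state $\phi$, let

$$\mathcal A(\phi)=\{x\in\mathbb C^4:c(x)|\phi\rangle=0\}.$$

The vectors $c(x)|\phi\rangle$ lie in the two-dimensional space of opposite parity, so $\dim\mathcal A(\phi)\ge2$. The product $x\cdot y$ vanishes on $\mathcal A(\phi)$, so the dimension is exactly two.

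If $x,y$ is an orthonormal basis, then $c(x)/\sqrt2$ and $c(y)/\sqrt2$ are canonical annihilation operators. Their vacuum is $\phi$, and their doubly occupied state is $\phi^\perp$. Hence, for any $x,y\in\mathcal A(\phi)$,

$$c(x)c(y)=2e^{i\theta}\,\|x\wedge y\|\;|\phi\rangle\langle\phi^\perp| \tag{8}$$

for some phase $\theta$, where $\|x\wedge y\|^2=\|x\|^2\|y\|^2-|\langle x,y\rangle|^2$.

Put $v_a=(x_a,y_a)\in\mathbb C^2$. The left side of (8) equals $\sum_{a<b}\det(v_a,v_b)\,c_ac_b$. Taking its trace against $c_bc_a$ gives

$$|\det(v_a,v_b)|=\tfrac12\|x\wedge y\|\sqrt{1-\langle\phi|ic_ac_b|\phi\rangle^2}. \tag{9}$$

Finally, if $x,y$ are orthonormal, then so are $x,y,\bar x,\bar y$. In that case $\|v_a\|^2=1/2$ for every $a$.

### 6.2 Influences as determinants

Consider the vectors $x\in\mathbb C^{4d^2}$ that satisfy two conditions:

- the restriction $x_q$ to each qubit $q$ lies in $\mathcal A(\psi_q)$;
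- $x_b=ix_a$ on each link $(a,b)$.

There are $2d^2-2$ link conditions on a space of dimension $2d^2$, so the solutions form a space of dimension at least two.

Write $x_*$ for the corner part of $x$. On a link, $\Lambda c_b=i\Lambda c_a$. Every solution therefore satisfies

$$c(x)|\Psi\rangle=0,\qquad\Lambda c(x)=c(x_*)\Lambda ,$$

and so $x_*\in\mathcal A(\psi)$.

If $x_*=0$, then $2x_a\Lambda|\Psi\rangle=\Lambda\{c(x),c_a\}|\Psi\rangle=0$ for every mode $a$, which forces $x=0$. The map $x\mapsto x_*$ is thus an isomorphism onto $\mathcal A(\psi)$. Fix two solutions $x,y$ whose corner parts are orthonormal.

The parts of $c(x)$ and $c(y)$ away from qubit $q$ annihilate $|\Psi^{(q)}\rangle$. Hence

$$c(x_*)c(y_*)\Lambda|\Psi^{(q)}\rangle=\Lambda\,c(x_q)c(y_q)|\Psi^{(q)}\rangle .$$

Apply (8) to both sides and take norms. Comparing with (1) gives

$$s_q=\|x_q\wedge y_q\|. \tag{10}$$

### 6.3 A sum taken in two ways

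This step is an elementary relative of the triangle inequality for quadratic differentials in Thurston's theory of rational maps [15]. We need no result from that theory.

Let $\delta(v,v')=|\det(v,v')|/(\|v\|\|v'\|)$. This is the trace distance between the rays of $v$ and $v'$, so it obeys the triangle inequality. Let mode $1$ be a corner mode, and put $\hat v=v_1/\|v_1\|$. Define

$$h(v)=\max\{0,\Delta-\delta(v,v_1)\},\qquad\Phi(v)=(\hat v^\dagger v)^2\,h(v),\qquad\Phi(0)=0 .$$

Note that $\Phi(\pm iv)=-\Phi(v)$. We sum $\Phi(v_a)$ over all modes in two ways.

*By links.* The two modes of each link cancel. By (9), the three other corner vectors are at distance at least $\Delta$ from $v_1$, so they contribute nothing. The sum is $\Phi(v_1)=\Delta/2$.

*By qubits.* A Pauli eigenstate fixes $ic_ac_b=\pm1$ on two disjoint pairs of its modes. Then $v_b=\pm iv_a$ on each pair, and the qubit contributes zero.

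For a seed $q$, let $v_a$ be the longest of its four vectors. The dot product vanishes on $\mathcal A(\psi_q)$, so $\sum_{b\in q}(\hat v^\dagger v_b)^2=0$. We may therefore subtract the constant $h(v_a)$ from $h$. Omitting zero vectors,

$$\Big|\sum_{b\in q}\Phi(v_b)\Big|\le\sum_{b\ne a}\|v_b\|^2\,\delta(v_b,v_a)\le\sum_{b\ne a}|\det(v_a,v_b)|\le\frac{\sqrt6}2\,s_q .$$

The last step uses (9), (10), the identity $\sum_P(1-\langle P\rangle^2)=2$ and Cauchy–Schwarz. Comparing the two sums proves Lemma 2. $\square$

### 6.4 The lower bound under circuit-level noise

> **Theorem 2.** Prepare any product state with $n\ge1$ seeds and run any number of extraction rounds. Accept any set of records that has non-zero probability without faults and then yields $|\bar\psi\rangle$, up to a known Pauli frame. At leading order,
> $$p_L\ge\frac{\Delta^2}{6n}\Big(\tfrac2{15}p_2+p_I\Big)\ge\frac{\Delta^2}{6d^2}\Big(\tfrac2{15}p_2+p_I\Big).$$

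*Proof.* Fix an accepted record that can occur without faults. Absorbing its Pauli frame into the product state reduces it to the all-$+1$ record, with the same seeds.

Relative to the fault-free weight of this record, an initialisation fault on seed $q$ contributes $p_Is_q^2$. The first CNOT on $q$ has three fault classes equivalent to $X$, $Y$ and $Z$ on $\psi_q$. Since $\sum_P|\langle\psi_q^\perp|P|\psi_q\rangle|^2=2$, they contribute $2p_2s_q^2/15$.

Different seeds have different first CNOTs, and all other contributions are non-negative. Lemma 2 and Cauchy–Schwarz give $\sum_qs_q^2\ge\Delta^2/(6n)$. Averaging over the accepted records completes the proof. $\square$

In particular, projecting noisy product states onto the surface code never suppresses their noise quadratically when the target is a magic state.

## 7 Injecting a single unknown qubit

The comb scheme needs a description of $\psi$, whereas [2–4] can encode one unknown qubit. For that task, the schedule of [4] leaves four undetected CNOT fault classes, acting as $\bar X,\bar X,\bar Y,\bar Z$. Its infidelity, averaged over the Bloch sphere, is $\frac23\cdot\frac4{15}p_2=\frac8{45}p_2$.

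No reordering of the extraction circuit can lower this count. The first CNOT on the input hides an $X$, a $Y$ and a $Z$ error. It commutes with $X$ or $Z$ on the input, so the second CNOT hides that error again. Three of these four errors flip $|Y\rangle$, which shows that $3p_2/15$ is optimal among all $24^8$ schedules considered in [4].

A similar count for the gates next to a rotation appears in [16]. It does not cover non-Clifford gates, which need not commute with any observable of the input. The bound survives nonetheless.

By an *encoder* we mean a finite circuit with one input qubit, designed without knowledge of the input. It may use single-qubit preparations and measurements, arbitrary one- and two-qubit unitaries, feed-forward and post-selection. Without faults, it must accept with non-zero probability, and every accepted run must output the input in a code of distance at least three.

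> **Theorem 3.** Suppose each two-qubit gate has depolarising noise of strength $p_2$, even if every other operation is perfect. Then every encoder has average infidelity at least $\frac8{45}p_2$ at leading order.

The proof is a quantitative form of the fact that no four-qubit state is maximally entangled across every cut [17].

*Proof.* Measure all discarded qubits, fix all measurement outcomes, and project the output onto the code space. The resulting branch is a $2\times2$ operator. Without faults it preserves every input ray, so it equals $\lambda I$.

Consider an accepted branch with $\lambda\ne0$. Let $\lambda K_F$ be its operator when the single fault $F$ occurs. The average of $|\langle\psi^\perp|K_F|\psi\rangle|^2$ over $\psi$ is $\frac23\sum_{P\ne I}|\frac12\operatorname{tr}(K_FP)|^2$. The branches are weighted by $|\lambda|^2$, independently of $\psi$. It therefore suffices to show that

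$$\nu:=\sum_F\sum_{P\ne I}\big|\tfrac12\operatorname{tr}(K_FP)\big|^2\ge4 .$$

The input wire must reach a two-qubit gate before being measured or output. Let $U$ be the first such gate, with neighbouring single-qubit gates absorbed into it. Depolarising noise commutes with every unitary on its two qubits, so we may place it on either side of its gate.

Label the legs of $U$ by $0$ (the input), $1$ (the other incoming wire) and $2,3$ (the outgoing wires). Let $|U\rangle$ be its normalised Choi vector. Contract the rest of the branch, including the normalised trace and the factor $1/\lambda$, to a covector $\langle D|$. Then

$$\langle D|U\rangle=1,\qquad\langle D|P_0|U\rangle=0\quad(P\ne I).$$

For fixed $P$, the vectors $P_0F_{23}|U\rangle$, with $F$ ranging over all sixteen Paulis, form an orthonormal basis. The faults of $U$ therefore contribute exactly $3\|D\|^2\ge3$ to $\nu$.

Suppose first that one of the legs $1,2,3$ ends on a preparation or a measurement. Then $D$ factorises on that leg, on which $|U\rangle$ is maximally mixed. So $1=|\langle D|U\rangle|\le\|D\|/\sqrt2$, and $\nu\ge6$.

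Otherwise each leg $j\in\{1,2,3\}$ meets another two-qubit gate or is an output. Put

$$\nu_j=\sum_{P,Q\ne I}|\langle D|P_0Q_j|U\rangle|^2 .$$

If leg $j$ meets a gate, the three faults of that gate that act only on this wire contribute $\nu_j$. If it is an output, then $\nu_j=0$, because the code detects single-qubit errors. All the faults counted are distinct, so $\nu\ge3+\nu_1+\nu_2+\nu_3$.

Each $\nu_j$ is invariant under local changes of basis. By the canonical form of a two-qubit gate [18], we may take $U=\exp i(aXX+bYY+cZZ)$. Then $|U\rangle$ lies in the four-dimensional space fixed by $XXXX$ and $ZZZZ$, which has a real orthonormal basis. Let $D'$ be the projection of $D$ onto this space. Since $\langle D'|U\rangle=1$, we have $\|D'\|\ge1$.

The identity and the nine operators $P_0P_j$ preserve this space. On it they are real, symmetric and mutually orthogonal, each with squared Hilbert–Schmidt norm $4$. They thus form a basis of the ten-dimensional space of symmetric matrices. Parseval's identity for $M=|U\rangle\langle D'|$ gives

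$$1+\sum_{j=1}^3\sum_{P\ne I}|\langle D|P_0P_j|U\rangle|^2=\|M+M^T\|_{\rm HS}^2=2\|D'\|^2+2|\langle\bar U|D'\rangle|^2\ge2 ,$$

where $\bar U$ is the complex conjugate of $U$. Hence $\nu_1+\nu_2+\nu_3\ge1$, and $\nu\ge4$. $\square$

## 8 Summary

For one unknown qubit, the best possible average infidelity from two-qubit gate noise is $8p_2/45$ at leading order, and the schedule of [4] attains it. For a known state, the same circuit has no such floor. Two combs joined by short bridges give a leading error of $O(p\log^2d/d^2)$ for every target. With equal noise rates, no product state improves on $\Omega(p/d^2)$ for a non-stabiliser target, so the optimum is $p\,d^{-2+o(1)}$.

We have not determined whether the factor $\log^2d$ can be removed, or whether a vanishing coefficient forces an exponentially small acceptance probability.
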